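\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\SVC}{\textsc{StackVC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Stackelberg Vertex Cover Game\\ on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Stackelberg Vertex Cover} game, or \SVC, a leader prices some of the vertices of a graph, while the others have fixed weights. A follower then buys a cheapest vertex cover, and the leader collects the prices of her vertices in it. Scheder and Tantow recently solved the game in pseudo-polynomial time on bipartite graphs of bounded treewidth, and left the non-bipartite case open.

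We settle this case. Unless $\mathrm{P}=\mathrm{NP}$, it has no pseudo-polynomial algorithm: the game is NP-hard on outerplanar graphs of maximum degree three, even if every fixed weight equals~$1$. Nevertheless, it has a fully polynomial-time approximation scheme on all graphs of bounded treewidth. The scheme takes time $(n/\eps)^{O(2^{\omega})}$ for treewidth~$\omega$, and it applies to every follower whose feasible sets are definable in monadic second-order logic. Under the Exponential Time Hypothesis, the exponent cannot be lowered to~$2^{o(\omega)}$.
\end{abstract}

\section{Introduction}

Imagine that an operator must monitor every link of a network, and that a link is monitored when a probe is rented at one of its two ends. Some of the sites are yours. The rents at all other sites are public, and the operator will select the cheapest set of sites that does the job. What should you charge? A high rent at one site sends the operator to its neighbors, and this in turn changes what you can ask elsewhere.

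This is a \emph{Stackelberg game}: a \emph{leader} commits to prices, and a \emph{follower} responds optimally. The version just described is due to Briest, Hoefer and Krysta~\cite{BHK}. Its input is a graph $G=(V,E)$ whose vertices are split into \emph{priceable} vertices $P$ and \emph{fixed} vertices $F$, together with rational \emph{weights} $w(v)\ge 0$ for $v\in F$. The leader chooses a real \emph{price} $p(v)\ge0$ for each $v\in P$. The follower buys a vertex cover $X$ that minimizes
\begin{equation}\label{eq:cost}
c_p(X)=w(X\cap F)+p(X\cap P),
\end{equation}
and the leader earns $p(X\cap P)$. We follow the usual convention that ties are resolved in the leader's favor, and write $\rev(p)$ for the resulting revenue. The problem \SVC{} is to find prices of maximum revenue, denoted by $\OPT$. We assume that $P$ is an independent set, as the revenue is unbounded otherwise.

\paragraph{Related work.}
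Most results on \SVC{} concern bipartite graphs, where the follower solves a flow problem. There the game is polynomial if all priceable vertices are on one side, and $2$-approximable in general~\cite{BHK}; see also Ba\"{\i}ou and Barahona~\cite{BB}. Jungnitsch, Peis and Schr\"oder~\cite{JPS} proved that it is APX-hard. Eickhoff, Kauther and Peis~\cite{EKP} solved it in linear time on paths. The same authors showed that it is NP-hard on trees with weights written in binary, as reported in~\cite{ST}.

The closest work is that of Scheder and Tantow~\cite{ST}. For a bipartite graph with $n$ vertices, integer weights below $W$ and a tree decomposition of width $\omega$, they find optimal prices in time $O(n\omega 2^{\omega}W^{2\omega+1})$. Their method splits an instance along an optimal solution of the dual of the vertex cover LP. They show that it fails on non-bipartite graphs, and pose that case as an open question.

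For general Stackelberg pricing games with one follower, charging a single price for all items gives a logarithmic approximation. This was shown by Cardinal et al.~\cite{CDFJLNW} for spanning trees and by Briest et al.~\cite{BHK} for arbitrary followers. When the follower's own problem is NP-complete, the game is typically $\Sigma_2^p$-complete~\cite{GHRW}. Bounded treewidth has been exploited in two other pricing problems: the spanning tree game becomes polynomial~\cite{CDFJNW}, and graph pricing gets an approximation scheme~\cite{CKLN}.

\paragraph{Our results.}
We determine the complexity and the approximability of \SVC{} on graphs of bounded treewidth.
\begin{enumerate}
\item \SVC{} is NP-hard on outerplanar graphs of maximum degree three in which all fixed weights are $1$ (Section~\ref{sec:hard}). Hence the theorem of Scheder and Tantow does not extend to non-bipartite graphs unless $\mathrm P=\mathrm{NP}$. Outerplanar graphs have treewidth at most two and forests are bipartite, so the bound on the treewidth is best possible. The hardness comes from odd cycles, which let optimal prices encode numbers with many binary digits.
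\item \SVC{} has a fully polynomial-time approximation scheme (FPTAS) on graphs of bounded treewidth, with running time $(n/\eps)^{O(2^\omega)}$ times a polynomial in the input size (Section~\ref{sec:alg}). We know of no earlier approximation scheme, even for trees. The algorithm works for any follower whose feasible sets are definable in monadic second-order logic. It is consistent with the first result because $\OPT$ can have an exponentially large denominator.
\item The exponent of any such scheme must be exponential in $\omega$, unless the Exponential Time Hypothesis (ETH) fails (Section~\ref{sec:eth}).
\end{enumerate}

\section{Basic Results}\label{sec:basic}

The two lemmas of this section hold for any follower. So let $U=P\cup F$ be a set of $n$ items, and let the follower minimize~\eqref{eq:cost} over a family $\cF\subseteq 2^U$ that has a member disjoint from~$P$. We call a minimizer a \emph{best response}, and abbreviate $p(X\cap P)$ to $p(X)$. Put
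\[
\varphi(p)=\min_{X\in\cF}c_p(X),\qquad
\varphi(\infty)=\min\{w(X): X\in\cF,\ X\cap P=\emptyset\},\qquad
\Delta=\varphi(\infty)-\varphi(0).
\]
The first lemma fixes the scale of the problem. It is a crude form of the single-price bound of~\cite{CDFJLNW,BHK}.

\begin{lemma}\label{lem:scale}
We have $\Delta/n\le\OPT\le\Delta$, and some optimal price vector lies in $[0,\Delta]^P$.
\end{lemma}
\begin{proof}
A best response $X$ to $p$ satisfies $\varphi(0)+p(X)\le c_p(X)\le\varphi(\infty)$, so $p(X)\le\Delta$. Now reset all prices on $P\setminus X$ to $\Delta$. A set that meets $P\setminus X$ then costs at least $\varphi(0)+\Delta=\varphi(\infty)$, and the cost of every other set is unchanged. Thus $X$ remains a best response. It follows that $\OPT$ is the maximum, over $X\in\cF$, of $p(X)$ on the polytope
\begin{equation}\label{eq:polytope}
\{p\in[0,\Delta]^P: c_p(X)\le c_p(X')\text{ for all }X'\in\cF\}.
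\end{equation}
In particular, the optimum is attained.

For the lower bound, let $\Delta>0$ and give every priceable item the price $\Delta/n$. A best response $X_0$ to the zero prices meets $P$, and it now costs at most $\varphi(\infty)$. So either $X_0$ is still a best response, or every best response meets $P$. In both cases the revenue is at least $\Delta/n$.
\end{proof}

The vertices of~\eqref{eq:polytope} have polynomial encoding length, and a cheapest vertex cover can be found in polynomial time when the treewidth is bounded. On such graphs, the decision version of \SVC{} therefore belongs to NP.

The revenue is a discontinuous function of the prices and weights, which makes rounding dangerous. The standard remedy, usually credited to Nisan (see~\cite{CHK}), is to grant a small proportional discount. We use it to replace the revenue by a continuous quantity. For $0<\gamma<1$, let
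\[
\Gamma(p)=\varphi(p)-\varphi\bigl((1-\gamma)p\bigr).
\]

\begin{lemma}\label{lem:discount}
For all prices $p$, we have $\Gamma(p)\ge\gamma\,\rev(p)$. Moreover, every best response $X$ to $(1-\gamma)p$ satisfies $\gamma\,p(X)\ge\Gamma(p)$.
\end{lemma}
\begin{proof}
Every set $X$ satisfies $c_p(X)-c_{(1-\gamma)p}(X)=\gamma\,p(X)$. If $X$ is a best response to $p$, the left side is at most $\Gamma(p)$. If $X$ is a best response to $(1-\gamma)p$, it is at least $\Gamma(p)$.
\end{proof}

In the hardness proofs we look at the complement of the follower's cover. This is an independent set $I$ of maximum weight, where the weight of a priceable vertex is its price. A priceable vertex is \emph{sold} if it is not in $I$. The maximality of $I$ gives the following rule:
\begin{equation}\label{eq:rule}
\text{the price of a sold vertex is at most the total weight of its neighbors in $I$.}
\end{equation}

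\section{Complexity with Unit Weights}\label{sec:hard}

\begin{theorem}\label{thm:hard}
\SVC{} is NP-hard on outerplanar graphs of maximum degree three, even if $w(v)=1$ for all $v\in F$.
\end{theorem}

We first show that \SVC{} can simulate a class of nonconvex packing programs. We then build programs that impose an arbitrary dyadic upper bound on a variable, and finally combine them to encode \textsc{SubsetSum}. The idea of hiding \textsc{SubsetSum} in the precision of real variables is known from polynomial optimization under bounded treewidth; see Bienstock and Mu\~noz~\cite{BM}.

\subsection{Packing programs}

A \emph{program} $\Pi$ consists of a finite set $Y$ of variables, a family $\cC$ of nonempty subsets of $Y$ called \emph{constraints}, and a family $\cS$ of pairwise disjoint two-element subsets of $Y$ called \emph{switches}. We require that every variable lies in some constraint, and that $\{v\}\in\cC$ whenever $v$ lies in a switch. A vector $y\in\mathbb R_{\ge0}^Y$ is \emph{feasible} if $y(C)\le1$ for all $C\in\cC$. The goal is to maximize
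\[
f(y)=y(Y)+\sum_{\sigma\in\cS}\bigl(1-y(\sigma)\bigr)^+,
\]
where $t^+=\max\{t,0\}$.

We turn $\Pi$ into a graph $G(\Pi)$, made of the following vertex-disjoint gadgets. Vertices named with the letter $q$ are priceable. All other vertices are fixed and have weight $1$.
\begin{itemize}
\item The gadget of a constraint $C$ is a path on $2|C|-1$ vertices. Those in odd positions are the \emph{guards} $g_{C,v}$, one for each $v\in C$. The others are \emph{spacers}.
\item Let $v$ be a variable, and list the constraints that contain it as $C_1,\dots,C_k$, where $k=k_v$. Its gadget has a vertex $q_v$, a triangle $\{r_j,s_j,t_j\}$ for each $j<k$, and an edge $r_kt_k$. We add the edge $q_vr_1$ and the edges $s_jr_{j+1}$ for $j<k$. Each $t_j$ is also joined to the guard $g_{C_j,v}$.
\item The gadget of a switch $\sigma$ has an edge $q_\sigma l_\sigma$ and, for each $v\in\sigma$, a path $q_\sigma u_v h_v q'_v$. The vertex $u_v$ is also joined to the guard $g_{\{v\},v}$.
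\end{itemize}
The priceable vertices are pairwise nonadjacent, and all degrees are at most three.

We record three properties of the gadgets.
\begin{enumerate}
\item[(a)] In the gadget of $C$, the guards form the only independent set of size $|C|$. The spacers form one of size $|C|-1$.
\item[(b)] An independent set in the gadget of $v$ has at most $k$ fixed vertices. If it has $k$ of them and also contains $q_v$, then it contains some $t_j$.
\item[(c)] For each $j$, the set $\{q_v,s_1,\dots,s_{j-1},t_j,r_{j+1},\dots,r_k\}$ is independent and has $k$ fixed vertices. Its only neighbor outside the gadget is $g_{C_j,v}$.
\end{enumerate}
To see (b), note that the fixed vertices are covered by $k$ cliques. A set that contains $q_v$, meets all these cliques and avoids every $t_j$ must contain $s_1$, then $s_2$, and so on up to $s_{k-1}$. It then has no way to meet $\{r_k,t_k\}$.

\begin{lemma}\label{lem:simulate}
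The optimal revenue of $G(\Pi)$ equals $2|\cS|+\max f(y)$, where the maximum is over all feasible $y$.
\end{lemma}
\begin{proof}
For an independent set $I$, let $\cD(I)$ be the set of constraints that have a guard outside $I$.

\medskip\noindent($\ge$)
Let $y$ be feasible. If a switch has $y(\sigma)\le1$, then setting both its variables to zero preserves feasibility and the value of $f$. So we may assume that each switch is either \emph{closed}, meaning that $y(\sigma)=0$, or \emph{open}, meaning that $y(\sigma)>1$. Give $q_v$ the price $y_v\le1$ and each $q'_v$ the price $1$. Give $q_\sigma$ the price $1$ if $\sigma$ is closed and $3$ if it is open.

Let $I_0$ consist of all guards, all vertices $r_j$ and $h_v$, the vertices $l_\sigma$ of the closed switches, and the vertices $q_\sigma$ of the open ones. This set is independent, and its complement earns the leader $2|\cS|+f(y)$. It remains to show that no independent set $I$ is heavier than $I_0$. We compare the two sets gadget by gadget, with $\cD=\cD(I)$.

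By (a), the set $I$ loses at least $1$ in the gadget of each $C\in\cD$, and it gains nothing in the other constraint gadgets. By (b), it gains at most $y_v$ in the gadget of $v$, and it gains nothing there unless $v$ lies in a member of $\cD$. In the gadget of an open switch, $I_0$ has weight $5$, which is the maximum possible. In the gadget of a closed switch, $I_0$ has weight $3$, while $I$ has weight at most $3$ plus the number of vertices $u_v$ that it contains. Moreover, $u_v\in I$ implies $\{v\}\in\cD$.

Put $e(C)=1$ if $C=\{v\}$ for a variable $v$ of a closed switch, and $e(C)=0$ otherwise. The total gain of $I$ is then at most
\[
\sum_{C\in\cD}\bigl(y(C)+e(C)-1\bigr).
\]
No term is positive, because $y(C)\le 1$ always, and $y(C)=0$ when $e(C)=1$.

\medskip\noindent($\le$)
Fix any prices and any independent set $I$ of maximum weight. Let $y_v$ be the revenue from $q_v$, that is, its price if it is sold and zero otherwise. Let $\pi_v$ be the revenue from $q'_v$.

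To \emph{release} a constraint $C$, we modify $I$ in two steps. We replace its part in the gadget of $C$ by the spacers. Then, for each $v\in C$ with $q_v$ sold, we replace its part in the gadget of $v$ by the set in (c) with $C_j=C$. The result is independent. By (a) and (b), the weight grows by at least $y(C)-1$, and by at least $y(C)$ if $C\in\cD(I)$. Since $I$ has maximum weight, $y$ is feasible, and
\begin{equation}\label{eq:zero}
y(C)=0\qquad\text{for all }C\in\cD(I).
\end{equation}

It now suffices to show that the gadget of a switch $\sigma$ earns at most $2+(1-y(\sigma))^+$. By~\eqref{eq:rule}, each $\pi_v$ is at most $1$, which settles the case $q_\sigma\in I$. Assume that $q_\sigma$ is sold. Let $b_v=1$ if $u_v\in I$, and $b_v=0$ otherwise. We claim that
\begin{equation}\label{eq:switch}
b_v+\pi_v\le1-y_v\qquad\text{for both }v\in\sigma.
\end{equation}
If $b_v=1$, then neither $h_v$ nor $g_{\{v\},v}$ is in $I$. Hence $\pi_v=0$ by~\eqref{eq:rule}, and $y_v=0$ by~\eqref{eq:zero}. If $b_v=0$, release $\{v\}$, remove $h_v$ if it is present, and add $u_v$ and $q'_v$. This gives an independent set, and the weight grows by at least $(y_v-1)-1+1+\pi_v$. That amount cannot be positive, which proves~\eqref{eq:switch}.

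By~\eqref{eq:rule}, the price of $q_\sigma$ is at most $1+\sum_{v\in\sigma}b_v$. Together with~\eqref{eq:switch}, this bounds the revenue of the gadget by $3-y(\sigma)$.
\end{proof}

\subsection{Dyadic upper bounds}

For a dyadic rational $a\in[0,1]$, we define a program $M(a)$ without switches, one of whose variables is called its \emph{output}, and a number $T(a)$.

The program $M(1)$ has one variable $o$, which is its output, and the constraint $\{o\}$. We set $T(1)=1$. For $a<1$, let $\bar a=|2a-1|$. Take $M(\bar a)$, call its output $\bar o$, and add three variables $e_1,e_2,e_3$ with the constraints
\begin{equation}\label{eq:step}
\{\bar o,e_1,e_2\},\qquad\{e_1,e_3\},\qquad\{e_2,e_3\}.
\end{equation}
The output of $M(a)$ is $e_3$ if $a\ge1/2$, and $e_1$ otherwise. We set $T(a)=T(\bar a)+(3-\bar a)/2$.

If $2^La$ is an integer, then the map $a\mapsto\bar a$ reaches $\{0,1\}$ within $L$ steps, and it sends $0$ to $1$. So $M(a)$ has size $O(L+1)$, and both $M(a)$ and $T(a)$ can be computed in time polynomial in~$L$. The next lemma says that $M(a)$ behaves like the bound $y_o\le a$, in the sense that the leader profits from raising the output up to $a$ and no further.

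\begin{lemma}\label{lem:cap}
Let $Y$ be the set of variables of $M(a)$, and let $o$ be its output. Every feasible $y$ satisfies
\[
y(Y)\le T(a)-a+\min\{y_o,a\}.
\]
Moreover, some feasible $y$ has $y_o=a$ and $y(Y)=T(a)$.
\end{lemma}
\begin{proof}
We use induction on the depth of the recursion; the case $a=1$ is clear. Let $a<1$, and write $y_i$ for $y_{e_i}$.

For the second statement, extend the vector given for $M(\bar a)$ by $y_1=y_2=(1-\bar a)/2$ and $y_3=(1+\bar a)/2$. The constraints~\eqref{eq:step} hold with equality. The output has value $a$, and the total grows by $(3-\bar a)/2$.

For the first statement, let $m=\min\{y_{\bar o},\bar a\}$ and $s=m+y_1+y_2+y_3$. By induction, $y(Y)\le T(\bar a)-\bar a+s$. Since $T(a)=T(\bar a)-\bar a+(3+\bar a)/2$, we have to prove that
\[
s\le\frac{3+\bar a}{2}\qquad\text{and}\qquad s-y_o\le\frac{3+\bar a}{2}-a .
\]
The first inequality follows from
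\[
2s=m+(m+y_1+y_2)+(y_1+y_3)+(y_2+y_3)\le\bar a+3 .
\]
If $o=e_3$, then $a=(1+\bar a)/2$, and the second inequality reads $m+y_1+y_2\le1$. If $o=e_1$, then $a=(1-\bar a)/2$, and it reads $m+y_2+y_3\le\bar a+1$. Both follow from~\eqref{eq:step}.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of the NP-complete problem \textsc{SubsetSum}, with $N$ positive integers and a positive target not exceeding their sum. Divide all numbers by the least power $2^L$ that is larger than this sum. We obtain dyadic numbers $a_1,\dots,a_N,\tau\in(0,1)$, and must decide whether $a(J):=\sum_{i\in J}a_i$ equals $\tau$ for some $J\subseteq\{1,\dots,N\}$.

The program $\Pi$ starts from disjoint copies of the following \emph{modules}:
\begin{itemize}
\item $M(1-\tau)$, with output $x_0$;
\item $M(a_i)$, with output $x_i$, for $1\le i\le N$;
\item $M(1-a_i/2)$, with output $z_i$, for $1\le i\le N$.
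\end{itemize}
We add the constraint $\{x_0,x_1,\dots,x_N\}$. For each $i\ge1$ we also add the constraints $\{x_i\}$ and $\{z_i\}$, and the switch $\{x_i,z_i\}$. Let $K$ be the sum of $T(a)-a$ over all these modules $M(a)$, and let
\[
\theta=K+N+1-\tau/2.
\]
We claim that $\max f\ge\theta$ if and only if the answer to the \textsc{SubsetSum} instance is yes.

\medskip\noindent($\Leftarrow$)
Suppose that $a(J)=\tau$. Use the vector of Lemma~\ref{lem:cap} in every module, and then lower $x_i$ and $z_i$ to zero for $i\notin J$. The variables $x_0,\dots,x_N$ now sum to $1-\tau+a(J)=1$, so the vector is feasible. Its value is
\[
K+(1-\tau)+\sum_{i\in J}\Bigl(1+\frac{a_i}2\Bigr)+(N-|J|)=\theta .
\]

\medskip\noindent($\Rightarrow$)
Let $y$ be feasible, and put
\[
\xi_0=\min\{y_{x_0},1-\tau\},\qquad \xi_i=\min\{y_{x_i},a_i\},\qquad \zeta_i=\min\{y_{z_i},1-a_i/2\}.
\]
The bonus of the $i$th switch is at most $(1-\xi_i-\zeta_i)^+$. Hence Lemma~\ref{lem:cap} gives
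\[
f(y)\le K+\xi_0+\sum_{i=1}^N\max\{1,\xi_i+\zeta_i\}.
\]
Let $J=\{i\ge1:\xi_i+\zeta_i>1\}$. The sum $\xi_0+\sum_{i\in J}\xi_i$ is at most $1$ by feasibility, and at most $1-\tau+a(J)$ by definition. Using $\zeta_i\le1-a_i/2$, we conclude that
\begin{equation}\label{eq:gap}
f(y)\le K+N+\min\{1,\,1-\tau+a(J)\}-\frac{a(J)}2=\theta-\frac{|a(J)-\tau|}2 .
\end{equation}
Thus $f(y)\ge\theta$ forces $a(J)=\tau$, and the claim follows.

\medskip
By Lemma~\ref{lem:simulate}, the graph $G(\Pi)$ has $\OPT\ge2N+\theta$ exactly for yes-instances. The graph and the threshold can be computed in polynomial time.

It remains to make $G(\Pi)$ outerplanar. Contract every gadget to a point. The only cycles of the resulting graph are the hexagons formed by $e_1,e_2,e_3$ and the three constraints~\eqref{eq:step}, and these hexagons are vertex-disjoint. For a variable on a hexagon, list its two constraints on that hexagon last, as $C_{k-1}$ and $C_k$. The hexagon then corresponds to a cycle of $G(\Pi)$ that traverses each of the three variable gadgets along $t_{k-1}s_{k-1}r_kt_k$. The vertex $r_{k-1}$ forms a triangle with the edge $t_{k-1}s_{k-1}$, and its third edge is a bridge. Inside a gadget, the only cycles are the triangles $\{r_j,s_j,t_j\}$.

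Consequently, each block of $G(\Pi)$ is an edge, a triangle, or a cycle with triangles glued onto three of its edges. All these blocks are outerplanar, and hence so is $G(\Pi)$.
\end{proof}

By~\eqref{eq:gap}, a no-instance misses the threshold by at least $2^{-L-1}$, while the threshold itself is polynomially bounded. So, unless $\mathrm P=\mathrm{NP}$, these graphs do not even admit a $(1-\eps)$-approximation in time polynomial in their size and $\log(1/\eps)$. We show next that polynomial dependence on $1/\eps$ is possible.

\section{The Approximation Scheme}\label{sec:alg}

We return to an arbitrary family $\cF$, as in Section~\ref{sec:basic}, and assume that it is described as follows. An \emph{automaton of width $s$} is a rooted tree in which every inner node has two children, together with these data:
\begin{itemize}
\item each node has a set of at most $s$ \emph{states};
\item each inner node has a set of \emph{allowed} triples, consisting of a state of its own and a state of each child;
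\item each item of $U$ is attached to a leaf of its own, and some states of that leaf are marked as \emph{selecting}.
\end{itemize}
A \emph{run} assigns a state to every node so that all triples are allowed. It produces the set of items whose leaves are in a selecting state. The automaton \emph{describes} the family of all sets produced by runs.

\begin{theorem}\label{thm:scheme}
Given an automaton of width $s$ that describes $\cF$, and $0<\eps<1$, we can compute prices of revenue at least $(1-\eps)\OPT$ in time $(2n/\eps)^{O(s)}$ times a polynomial in the input size. The guarantee holds however the follower breaks ties.
\end{theorem}
\begin{proof}
For given costs of the items, let $A_t(\alpha)$ be the least cost of a set produced by a run of the subtree below the node $t$ that has state $\alpha$ at $t$. If there is no such run, let $A_t(\alpha)=\infty$. For an inner node $t$ with children $t'$ and $t''$,
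\begin{equation}\label{eq:rec}
A_t(\alpha)=\min\{A_{t'}(\alpha')+A_{t''}(\alpha''):(\alpha,\alpha',\alpha'')\text{ is allowed}\}.
\end{equation}
With this recurrence we compute $\varphi(0)$, $\varphi(\infty)$ and $\Delta$. If $\Delta=0$, then $\OPT=0$ and we are done. Otherwise, put
\[
\kappa=\lceil2/\eps\rceil,\qquad\gamma=\frac1\kappa,\qquad
\delta=\frac{\Delta}{2n^2\kappa^3},\qquad B=\frac{\Delta}{\kappa\delta}=2n^2\kappa^2 .
\]
Round every fixed weight down to a multiple of $\delta$. Let $\tilde\varphi$ and $\tilde\Gamma$ be the functions $\varphi$ and $\Gamma$ for the rounded weights. Call $p$ a \emph{grid vector} if all its entries lie in $\{0,\kappa\delta,\dots,B\kappa\delta\}$. The entries of both $p$ and $(1-\gamma)p$ are then multiples of $\delta$.

The algorithm finds a grid vector $\hat p$ that maximizes $\tilde\Gamma$, and returns $(1-\gamma)\hat p$.

\medskip\noindent\emph{Running time.}
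For a node $t$ and grid prices $p$ on the priceable items below it, consider the two tables $A_t$ obtained from the rounded weights with prices $p$ and with prices $(1-\gamma)p$. Call this pair of tables the \emph{signature} of $p$ at $t$.

Whether an entry is infinite does not depend on $p$. A finite entry is a multiple of $\delta$, and it exceeds its value at zero prices by an amount between $0$ and $n\Delta$. Hence each node has at most
\[
(n\Delta/\delta+1)^{2s}=(2n^3\kappa^3+1)^{2s}
\]
signatures, however large the fixed weights are.

By~\eqref{eq:rec}, the signature at an inner node is determined by those at its children, and the prices below the two children can be chosen independently. We can therefore list all signatures bottom-up, keeping one price vector for each. At a leaf we try all $B+1$ prices, and at an inner node we try all pairs of signatures of the children. The signature at the root determines $\tilde\varphi(p)$ and $\tilde\varphi((1-\gamma)p)$, and thus $\tilde\Gamma(p)$. All numbers have polynomial length, so we find $\hat p$ within the stated time.

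\medskip\noindent\emph{Revenue.}
By Lemma~\ref{lem:scale}, there is an optimal vector $p^*\in[0,\Delta]^P$. Round it down to a grid vector $\bar p$. Rounding lowers the cost of each item by at most $\kappa\delta$, and raises none. Therefore
\[
\tilde\varphi(\bar p)\ge\varphi(p^*)-n\kappa\delta
\qquad\text{and}\qquad
\tilde\varphi((1-\gamma)\bar p)\le\varphi((1-\gamma)p^*).
\]
By the first part of Lemma~\ref{lem:discount},
\[
\tilde\Gamma(\hat p)\ge\tilde\Gamma(\bar p)\ge\Gamma(p^*)-n\kappa\delta\ge\gamma\,\OPT-n\kappa\delta .
\]
Since $0\le\varphi-\tilde\varphi\le n\delta$ everywhere, we also have $\Gamma(\hat p)\ge\tilde\Gamma(\hat p)-n\delta$. Lemma~\ref{lem:scale} gives $2n\kappa\delta=\gamma^2\Delta/n\le\gamma^2\,\OPT$, so that
\[
\Gamma(\hat p)\ge\gamma(1-\gamma)\,\OPT .
\]
By the second part of Lemma~\ref{lem:discount}, every best response $X$ to $(1-\gamma)\hat p$ satisfies $\hat p(X)\ge(1-\gamma)\OPT$. The leader thus earns at least $(1-\gamma)^2\,\OPT\ge(1-\eps)\OPT$.
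\end{proof}

\begin{corollary}\label{cor:vc}
Given a tree decomposition of width $\omega$, \SVC{} can be approximated within a factor $1-\eps$ in time $(2n/\eps)^{O(2^\omega)}$ times a polynomial in the input size.
\end{corollary}
\begin{proof}
By duplicating bags and adding leaves, we may assume that every inner node of the decomposition has two children, and that every vertex $v$ has a leaf of its own with bag $\{v\}$. The states of a node are the subsets of its bag that cover all edges inside the bag. A triple is allowed if the state of each child agrees with that of the parent on their common vertices. At the leaf of $v$, the state $\{v\}$ is selecting.

The bags that contain a given vertex form a subtree, and every edge lies in some bag. Hence the runs produce exactly the vertex covers. The width of the automaton is at most $2^{\omega+1}$.
\end{proof}

For fixed $\omega$, a decomposition can be found in linear time~\cite{Bod}, so this is an FPTAS. More generally, fix $\omega$ and a formula $\psi(X)$ of monadic second-order logic, where $X$ is a set of vertices or edges. The standard proof of Courcelle's theorem~\cite{Cou,ALS} turns a graph of treewidth at most $\omega$, in polynomial time, into a tree automaton for the family $\{X:\psi(X)\}$ whose number of states depends only on $\psi$ and $\omega$. Theorem~\ref{thm:scheme} then gives the following.

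\begin{corollary}\label{cor:mso}
Every Stackelberg pricing game with a single follower whose feasible sets are definable in monadic second-order logic has an FPTAS on graphs of bounded treewidth.
\end{corollary}

This covers, for instance, a follower who buys a dominating set, a feedback vertex set, a Steiner tree or a Hamiltonian cycle.

\section{The Dependence on the Treewidth}\label{sec:eth}

The exact algorithm of~\cite{ST} for bipartite graphs has an exponent linear in $\omega$, whereas the exponent in Corollary~\ref{cor:vc} is exponential. For general graphs, this growth cannot be avoided.

\begin{theorem}\label{thm:eth}
Unless ETH fails, no algorithm approximates \SVC{} within a factor $1-\eps$ in time $g(\omega)\cdot(|\mathcal I|/\eps)^{2^{o(\omega)}}$, for any function $g$. Here $|\mathcal I|$ is the size of the input, which includes a tree decomposition of width~$\omega$.
\end{theorem}
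\begin{proof}
Consider a system of $m$ equations, each saying that exactly one of at most three given Boolean variables is true. There is a linear-size reduction from \textsc{3Sat} to the solvability of such systems~\cite{Sch}. By the sparsification lemma~\cite{IPZ}, ETH therefore yields a constant $\eta>0$ such that solvability cannot be decided in time $O(2^{\eta m})$.

Fix $h\ge1$ and let $d=2^h-1$. We first compress the system into $d$ equations, as is usual in lower bounds for integer programs with few constraints~\cite{KPW}. Split the equations into $d$ groups of at most $\lceil m/d\rceil$ each. In group $j$, multiply the equations by $1,4,4^2,\dots$ and add them up. No carries can occur in base $4$. We obtain nonnegative integers $\alpha_{ij}$ and $\tau_j$ such that a set $J$ of true variables solves the system if and only if
\begin{equation}\label{eq:vector}
\sum_{i\in J}\alpha_{ij}=\tau_j\qquad\text{for }j=1,\dots,d .
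\end{equation}
Let $\ell_i=\sum_j\alpha_{ij}$, $T=\sum_j\tau_j$, $\Lambda=1+\sum_i\ell_i$ and $M=\Lambda^2$. Note that $1\le T\le d\,4^{\lceil m/d\rceil}$ and $\Lambda\le3T+1$.

The graph has $h$ disjoint \emph{selector} edges $s_t^0s_t^1$, for $1\le t\le h$. For $j\in\{0,\dots,d\}$ with binary digits $j_1,\dots,j_h$, a \emph{$j$-vertex} is a fixed vertex that is joined to $s_t^{1-j_t}$ for every $t$. The remaining vertices are:
\begin{itemize}
\item for each variable $i\ge1$, a priceable vertex $q_i$ with a pendant neighbor of weight $\ell_i$ and, for each $j\ge1$, a neighboring $j$-vertex of weight $\Lambda\alpha_{ij}$;
\item a priceable vertex $q_0$, whose only neighbor is a $0$-vertex of weight $M$;
\item a further $0$-vertex of weight $\Lambda T$ and, for each $j\ge1$, a further $j$-vertex of weight $\Lambda(T-\tau_j)$.
\end{itemize}
All selector vertices get the same weight, larger than the total weight of the other fixed vertices. Deleting the selector vertices leaves a forest, which gives a tree decomposition of width $2h+1$.

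An independent set of maximum weight contains one end of every selector edge. These ends spell a \emph{pattern} $j$, and they exclude all $j'$-vertices with $j'\ne j$. Write $p_i$ for the price of $q_i$. Ignoring the selector vertices, the best weight achievable with pattern $j$ is
\begin{align*}
\Phi_0&=\Lambda T+\max\{p_0,M\}+\sum_{i\ge1}\max\{p_i,\ell_i\},\\
\Phi_j&=\Lambda(T-\tau_j)+p_0+\sum_{i\ge1}\max\{p_i,\ell_i+\Lambda\alpha_{ij}\}\qquad(j\ge1).
\end{align*}

Suppose that $J$ satisfies~\eqref{eq:vector}. Set $p_0=M$, and set $p_i=\ell_i$ for $i\in J$ and $p_i=(\Lambda+1)\ell_i$ for the other variables. Then all $\Phi_j$ are equal. With pattern $0$, the leader sells $q_0$ and the $q_i$ with $i\in J$, and earns $M+T$.

Conversely, suppose that some prices earn more than $M+T-1$. With a pattern $j\ge1$, rule~\eqref{eq:rule} would bound the revenue by $(\Lambda+1)\sum_i\ell_i<M$. So the pattern is $0$. Let $J$ be the set of variables whose vertices are sold. By~\eqref{eq:rule}, we have $p_i\le\ell_i$ for $i\in J$. These vertices earn less than $M$ in total, so $q_0$ is sold as well, and $p_0\le M$. From $p_0+\sum_{i\in J}\ell_i>M+T-1$ we get
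\[
\sum_{i\in J}\ell_i\ge T\qquad\text{and}\qquad M-p_0<\Lambda .
\]
For each $j\ge1$, the optimality of pattern $0$ gives
\[
0\ge\Phi_j-\Phi_0\ge\Lambda\Bigl(\sum_{i\in J}\alpha_{ij}-\tau_j\Bigr)-(M-p_0).
\]
By integrality, $\sum_{i\in J}\alpha_{ij}\le\tau_j$. Summing over $j$ and comparing with $\sum_{i\in J}\ell_i\ge T$, we see that all these inequalities are tight. Thus $J$ satisfies~\eqref{eq:vector}.

It follows that a $(1-\eps)$-approximation with $\eps=1/(2(M+T))$ decides the system; the revenue of the returned prices can be evaluated by trying all patterns. For fixed $h$, the instance has size polynomial in $m$, and $1/\eps=O(16^{m/d})$. An algorithm as in the statement would therefore decide the system in time
\[
m^{O(1)}\cdot2^{(4m/d)\cdot2^{o(h)}}.
\]
Since $d=2^h-1$, this is $O(2^{\eta m})$ once the constant $h$ is large enough, a contradiction.
\end{proof}

Corollary~\ref{cor:vc} and Theorem~\ref{thm:eth} together show that, under ETH, the best possible exponent is $2^{\Theta(\omega)}$. We have not determined the base of this exponential.

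\begin{thebibliography}{99}

\bibitem{ALS} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.

\bibitem{BB} M.~Ba\"{\i}ou and F.~Barahona. Stackelberg bipartite vertex cover and the preflow algorithm. \emph{Algorithmica} 74, 2016.

\bibitem{BM} D.~Bienstock and G.~Mu\~noz. LP formulations for polynomial optimization problems. \emph{SIAM J. Optim.} 28, 2018.

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{BHK} P.~Briest, M.~Hoefer, and P.~Krysta. Stackelberg network pricing games. \emph{Algorithmica} 62, 2012.

\bibitem{CDFJLNW} J.~Cardinal, E.~D. Demaine, S.~Fiorini, G.~Joret, S.~Langerman, I.~Newman, and O.~Weimann. The Stackelberg minimum spanning tree game. \emph{Algorithmica} 59, 2011.

\bibitem{CDFJNW} J.~Cardinal, E.~D. Demaine, S.~Fiorini, G.~Joret, I.~Newman, and O.~Weimann. The Stackelberg minimum spanning tree game on planar and bounded-treewidth graphs. arXiv:0909.3221.

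\bibitem{CKLN} P.~Chalermsook, S.~Kintali, R.~Lipton, and D.~Nanongkai. Graph pricing problem on bounded treewidth, bounded genus and $k$-partite graphs. arXiv:1203.1940.

\bibitem{CHK} S.~Chawla, J.~D. Hartline, and R.~Kleinberg. Algorithmic pricing via virtual valuations. In \emph{Proc. EC}, 2007.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85, 1990.

\bibitem{EKP} K.~Eickhoff, L.~Kauther, and B.~Peis. Stackelberg vertex cover on a path. In \emph{Proc. SAGT}, 2023. arXiv:2307.06772.

\bibitem{GHRW} C.~Gr\"une, D.~Henke, E.~Rotenberg, and L.~Wulf. The complexity of Stackelberg pricing games. arXiv:2511.05700.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JPS} K.~Jungnitsch, B.~Peis, and M.~Schr\"oder. Stackelberg max closure with multiple followers. \emph{Math. Oper. Res.} 47, 2022.

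\bibitem{KPW} D.~Knop, M.~Pilipczuk, and M.~Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. arXiv:1811.01296.

\bibitem{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC}, 1978.

\bibitem{ST} D.~Scheder and J.~Tantow. Solving Stackelberg Vertex Cover on trees using split and join. arXiv:2607.16078, 2026.

\end{thebibliography}

\end{document}
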